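\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\op}{\mathcal}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Norm}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Operator estimates for locally periodic operators]
{A short proof of operator error estimates\\ for locally periodic elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

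\begin{abstract}
Let $\mathcal A^\varepsilon=-\operatorname{div}A(x,x/\varepsilon)\nabla$ be a
strongly elliptic system on $\mathbb R^d$, possibly non-self-adjoint, with $A$
Lipschitz in the slow variable and bounded and periodic in the fast one. Senik
approximated its resolvent with error $O(\varepsilon)$ in the $L_2\to H^1$ norm
and with error $O(\varepsilon^2)$ in the $L_2\to L_2$ norm. We give a short
self-contained proof, with the same hypotheses and the same correctors. The
smoothed substitution $y=x/\varepsilon$ is the adjoint of a multiplicative
isometry, and therefore preserves sesquilinear forms up to a product of two
small factors. The second corrector is then read off from a single expansion.
An example shows that the orders are sharp.
\end{abstract}

\maketitle

\section{Introduction}

Homogenization replaces an operator whose coefficients oscillate on a small
scale~$\ep$ by an effective operator in which this scale is absent. The model
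case is $-\Div A(x/\ep)\nabla$ on $L_2(\R^d)$, where $A$ is periodic, bounded
and uniformly positive definite. The classical theory (see \cite{BLP}
or~\cite{ZhKO}) gives strong convergence of the resolvent. Birman and Suslina
showed in~\cite{BSu01} that it converges in norm at the rate~$\ep$, and
in~\cite{BSu05} that a corrector brings the error down to~$\ep^2$. Their method
is spectral. Other approaches to operator estimates are due to Griso~\cite{Gri},
Zhikov~\cite{Zh}, and Zhikov and Pastukhova~\cite{ZhP}.

This paper deals with the locally periodic matrix operator
\[
\op A^\ep=-\Div A(x,x/\ep)\nabla
\]
on $L_2(\R^d)^n$. The function $A$ is Lipschitz in its first argument and
bounded and periodic in its second, and $\op A^\ep$ is coercive uniformly
in~$\ep$. No symmetry is assumed. For $\mu$ outside a certain sector,
Senik~\cite[Theorems~6.1 and~6.2]{Se17} proved that
\begin{gather}
\norm{(\op A^\ep-\mu)^{-1}-(\op A^0-\mu)^{-1}}_{L_2\to L_2}\le C\ep,
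\label{i1}\\
\norm{\nabla(\op A^\ep-\mu)^{-1}-\nabla(\op A^0-\mu)^{-1}
-\ep\nabla\op K^\ep_\mu}_{L_2\to L_2}\le C\ep,
\label{i2}\\
\norm{(\op A^\ep-\mu)^{-1}-(\op A^0-\mu)^{-1}
-\ep\op C^\ep_\mu}_{L_2\to L_2}\le C\ep^2.
\label{i3}
\end{gather}
Here $\op A^0$ is the effective operator, $\op K^\ep_\mu$ is the classical
corrector with Steklov smoothing, and $\op C^\ep_\mu$ is a sum of five terms.
Our aim is a simpler proof of these estimates in the same generality.

Under stronger assumptions, results like \eqref{i1} and~\eqref{i2} had been
obtained by Pastukhova and Tikhomirov~\cite{PT} and by Borisov~\cite{Bor}. We
know of two approaches to~\eqref{i3}. In~\cite{Se17} the error of the first
approximation is written as a sum of five forms. The terms of $\op C^\ep_\mu$
are then matched with these forms by repeatedly exchanging translations and
averages, and the forms left over are estimated separately. Resolvent
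identities of this type also underlie the later extensions to less regular
coefficients and to domains \cite{Se22}, \cite{Se20},~\cite{Se26}.
Pastukhova~\cite{Pas} gave a second proof, written for real scalar equations
with $\mu=-1$. It uses a family of operators with shifted coefficients and a
skew-symmetric potential for the flux.

We do not expand the residual to second order at all. Let $a$ be the form of
$\op A^\ep-\mu$. If $v$ and $v^+$ approximate the solutions of the original and
the adjoint problems to order $\ep$ in~$H^1$, then the form of the resolvent is
determined to order $\ep^2$ by $v$, $v^+$ and the single number $a(v,v^+)$. To
compute this number, we write $v=\op J^*W$, where $W$ is the usual two-scale
expansion and $\op J$ is a multiplicative isometry of $L_2(\R^d)$ into the
space of functions of both variables. The orthogonal projection $\op J\op J^*$
commutes with the coefficient $\op JA^\ep$. Hence removing this projection from
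$a(v,v^+)$ produces no cross terms and costs only $O(\ep^2)$. What remains is
the product of three binomials in~\eqref{expand}, and its three first-order
terms are exactly the three nonclassical terms of~$\op C^\ep_\mu$. Once
\eqref{i1} and \eqref{i2} are known, the proof of \eqref{i3} requires no
further integration by parts. Flux potentials and auxiliary operators with
shifted coefficients are not used anywhere. The same isometry also yields
\eqref{i1}, \eqref{i2} and the coercivity of the cell problem.

Several ingredients are borrowed. The operator $\op J$ is a variant of the
unfolding operator of Cioranescu, Damlamian and Griso~\cite{CDG}. Cooper,
Kamotski and Smyshlyaev~\cite{CKS} use an analogous two-scale operator that
corresponds to a Fourier cutoff in place of Steklov smoothing. The change of
variables behind $\op J$ comes from the shift method \cite{Zh},~\cite{ZhP}, and
parts (a), (b) and~(c) of our Lemma~\ref{lem:J} have counterparts in
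\cite[Lemmas~7.1, 5.5 and~5.3]{Se17}. Our proof of \eqref{i1} and \eqref{i2} is
a shortened form of the one given there, and Section~\ref{sec:eff} carries out
an argument sketched in \cite[Section~4]{Se17}. Both \cite{Se17} and~\cite{Pas}
gain the extra power of $\ep$ from the adjoint problem, and the symmetric
identity~\eqref{dual} that we use for this purpose is classical (see, for
example,~\cite{PG}). The step that we have not seen elsewhere is the evaluation
of $a(v,v^+)$ by orthogonality. No result of these papers is assumed below.

Notation is fixed in Section~\ref{sec:not}. The original operator and the
isometry are introduced in Section~\ref{sec:orig}, the effective operator in
Section~\ref{sec:eff} and the correctors in Section~\ref{sec:cor}. The theorems
are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof},
which ends with an example confirming the sharpness asserted in~\cite{Se17}.

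\section{Notation}\label{sec:not}

Let $Q=[-1/2,1/2)^d$ and $\T=\R^d/\Z^d$. We write $D=-i\nabla$. For functions
of $(x,y)\in\R^d\times\T$, the symbols $D_1$ and $D_2$ mean $D$ in $x$ and
in~$y$, and
\[
D_\ep=D_1+\ep^{-1}D_2.
\]
Derivatives are taken in the sense of distributions. Functions may take vector
or matrix values, and we omit the dimensions when they are clear. By
$H^1_0(\T)$ we mean the functions in $H^1(\T)$ with zero mean.

The norm and the inner product of $L_2(\R^d\times\T)$ are $\norm{\cdot}$ and
$(\cdot,\cdot)$. A function on $\R^d$ is also regarded as a function of $(x,y)$
that is constant in~$y$, so the same symbols serve for $L_2(\R^d)$. We put
$\Norm F=\norm F+\norm{D_1F}$.

For a Banach space $X$, the space $C^{0,1}(\R^d;X)$ of bounded Lipschitz maps
has the norm $\norm B_{C^{0,1}}=\norm B_C+[B]$, the sum of the supremum norm and
the Lipschitz constant. Taking difference quotients in~$x$, one gets
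\begin{equation}\label{prod}
\Norm{BF}\le C(d)\norm B_{C^{0,1}}\Norm F
\end{equation}
in two cases: when $X=L_\infty(\T)$, and when $X=L_2(\T)$ and $F$ does not
depend on~$y$.

We write $\alpha\lesssim\beta$ if $\alpha\le C\beta$ with $C$ depending only on
the parameters named in Theorem~\ref{thm:1}. The symbol $O(\ep^k)$ denotes a
number whose modulus, or a function whose $L_2$-norm, is $\lesssim\ep^k$.

\section{Original operator}\label{sec:orig}

\subsection{Assumptions}

Let $A\in C^{0,1}(\R^d;L_\infty(\T))$ take values in the linear operators on
$\C^{d\times n}$. We use a representative such that, for every~$y$, the
function $A(\cdot,y)$ is bounded by $\norm A_C$ and has Lipschitz constant at
most~$[A]$. (Take the values at rational~$x$, discard a null set of~$y$ and
extend by continuity.) Then $A^\ep(x)=A(x,x/\ep)$ is measurable, and we set
\[
\op A^\ep=D^*A^\ep D\colon H^1(\R^d)^n\to H^{-1}(\R^d)^n.
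\]
The only further assumption is that there are $\ep_0\in(0,1]$, $c_A>0$ and
$C_A\ge0$ such that
\begin{equation}\label{coer}
\Re(A^\ep Du,Du)+C_A\norm u^2\ge c_A\norm{Du}^2,
\qquad u\in H^1(\R^d)^n,\quad 0<\ep\le\ep_0.
\end{equation}
From now on $\ep\in(0,\ep_0]$, and $\mu$ is a fixed point outside the sector
\[
\Sigma=\bigl\{\zeta\in\C\colon\abs{\Im\zeta}\le c_A^{-1}\norm A_C(\Re\zeta+C_A)\bigr\}.
\]
The next lemma will be applied to both the original and the effective operator.

\begin{lem}\label{lem:inv}
Let $B\in L_\infty(\R^d)$. Suppose that for each $u\in H^1(\R^d)^n$ there is a
number $t\ge\norm{Du}^2$ with
\[
\abs{(BDu,Du)}\le\norm A_C\,t,\qquad \Re(BDu,Du)+C_A\norm u^2\ge c_At.
\]
Then $D^*BD-\mu$ is an isomorphism of $H^1(\R^d)^n$ onto $H^{-1}(\R^d)^n$, and
its inverse has norm $\lesssim1$.
\end{lem}

\begin{proof}
Let $\norm u=1$. The two inequalities place $(BDu,Du)$ in~$\Sigma$, so
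$\delta=\abs{(BDu,Du)-\mu}\ge\dist(\mu,\Sigma)>0$. Moreover,
$c_A\norm{Du}^2\le\delta+\abs\mu+C_A$. Thus $\norm u_{H^1}^2\lesssim\delta$, and
the Lax--Milgram lemma applies.
\end{proof}

With $B=A^\ep$ and $t=\norm{Du}^2$, we see that $\op A^\ep_\mu=\op A^\ep-\mu$ is
invertible and
\begin{equation}\label{res}
\norm{(\op A^\ep_\mu)^{-1}}_{H^{-1}\to H^1}\lesssim1.
\end{equation}

\subsection{Unfolding}

We introduce a second system of coordinates $(p,z)\in\R^d\times Q$ on
$\R^d\times\T$ by
\begin{equation}\label{coord}
x=p+\ep z,\qquad y=p/\ep\pmod{\Z^d}.
\end{equation}
This is a bijection: for each $y$ the cubes $p+\ep Q$ with $p\in\ep(y+\Z^d)$
tile $\R^d$, and $p$ is the center of the cube containing~$x$. It preserves
measure, since for $F\ge0$
\[
\int_Q\int_{\R^d}F(p+\ep z,p/\ep)\,dp\,dz
=\int_{\R^d}\int_QF(x,x/\ep-z)\,dz\,dx=\int_{\R^d\times\T}F\,dx\,dy.
\]

For a function $w$ on $\R^d$, put
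\[
(\op Jw)(x,y)=w(p).
\]
The dependence of $\op J$ on $\ep$ is suppressed. In the coordinates $(p,z)$
this operator is just the inclusion of the functions that do not depend on~$z$.
So $\op J$ preserves products, it is an isometry of $L_2(\R^d)$ into
$L_2(\R^d\times\T)$, and its adjoint is integration in~$z$:
\begin{equation}\label{adj}
(\op J^*F)(p)=\int_QF(p+\ep z,p/\ep)\,dz.
\end{equation}
The operator $\op P=\op J\op J^*$ is the orthogonal projection onto the
functions of $p$ alone. We write $\op P^\perp=\op I-\op P$.

The unfolded coefficient $\hat A=\op JA^\ep$ is given by $\hat A(x,y)=A(p,y)$.
Since $\abs{x-p}\le\ep\sqrt d/2$, we have
\begin{equation}\label{Ahat}
\norm{\hat A-A}_{L_\infty}\lesssim\ep.
\end{equation}

\begin{lem}\label{lem:J}
Let $F,G\in L_2(\R^d\times\T)$.
\begin{enumerate}
\item[(a)] If $D_\ep F\in L_2$, then $D\op J^*F=\op J^*D_\ep F$. If
$D_\ep^*F\in L_2$, then $D^*\op J^*F=\op J^*D_\ep^*F$.
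\item[(b)] If $D_1F\in L_2$, then $\norm{\op P^\perp F}\lesssim\ep\norm{D_1F}$.
\item[(c)] If $w\in H^1(\R^d)$, then $\norm{\op Jw-w}\lesssim\ep\norm{Dw}$.
\item[(d)] If $B\in L_\infty(\R^d)$ and $\hat B=\op JB$, then
\[
(B\op J^*F,\op J^*G)=(\hat BF,G)-(\hat B\op P^\perp F,\op P^\perp G).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) For smooth $F$, differentiate \eqref{adj} under the integral sign. The
general case follows by mollifying $F$ on $\R^d\times\T$, because mollification
commutes with $D_\ep$ and $D_\ep^*$ and because $\op J^*$ is continuous
on~$L_2$.

(b) For fixed $y$, the projection $\op P$ replaces $F(\cdot,y)$ by its mean on
each cube $p+\ep Q$ of the tiling. Apply the Poincar\'e inequality on these
cubes, sum and integrate in~$y$.

(c) In the coordinates \eqref{coord},
$\norm{\op Jw-w}^2=\int_Q\norm{w-w(\cdot+\ep z)}^2\,dz$, and
$\norm{w-w(\cdot+\ep z)}\le\ep\abs z\norm{Dw}$.

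(d) Applying $\op J$ to both factors turns the left side into
$(\hat B\op PF,\op PG)$. As $\hat B$ is independent of~$z$, it commutes
with~$\op P$, and so
$(\hat BF,G)=(\hat B\op PF,\op PG)+(\hat B\op P^\perp F,\op P^\perp G)$.
\end{proof}

\section{Effective operator}\label{sec:eff}

We first transfer the coercivity bound to functions of two variables.

\begin{lem}\label{lem:two}
Let $u\in H^1(\R^d)^n$, $U\in L_2(\R^d;H^1(\T))^n$ and $E=Du+D_2U$. Then
\begin{equation}\label{two}
\Re(AE,E)+C_A\norm u^2\ge c_A\norm E^2.
\end{equation}
\end{lem}

\begin{proof}
By density, we may take $u$ and $U$ smooth and compactly supported. Let
$w=\op J^*(u+\ep U)$. By Lemma~\ref{lem:J}(a) and~(b), as $\ep\to0$,
\[
\op Jw=\op P(u+\ep U)\to u,\qquad \op JDw=\op P(E+\ep D_1U)\to E
\]
in $L_2$. Inequality \eqref{coer} for $w$ reads
$\Re(\hat A\op JDw,\op JDw)+C_A\norm{\op Jw}^2\ge c_A\norm{\op JDw}^2$. In view
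of~\eqref{Ahat}, its limit is~\eqref{two}.
\end{proof}

Take $u=0$ and $U=\varphi(x)\psi(y)$ in~\eqref{two}. Since $\varphi\in L_2(\R^d)$
is arbitrary and $A$ is continuous in~$x$, we obtain
\[
\Re(A(x,\cdot)D\psi,D\psi)_{L_2(\T)}\ge c_A\norm{D\psi}_{L_2(\T)}^2,
\qquad x\in\R^d,\quad\psi\in H^1(\T)^n.
\]
Thus $\op B(x)=D^*A(x,\cdot)D$ is an isomorphism of $H^1_0(\T)^n$ onto its
dual, with inverse of norm $\lesssim1$. The inverse is Lipschitz in~$x$, because
\[
\op B(x)^{-1}-\op B(x')^{-1}=\op B(x)^{-1}\bigl(\op B(x')-\op B(x)\bigr)\op B(x')^{-1}.
\]
For $\xi\in\C^{d\times n}$, define $N(x,\cdot)\xi=-\op B(x)^{-1}D^*A(x,\cdot)\xi$.
This is the solution with zero mean of the cell problem
\[
D_2^*A(I+D_2N)\xi=0.
\]
The effective coefficient and the effective operator are
\[
A^0(x)=\int_\T A(x,y)\bigl(I+D_2N(x,y)\bigr)\,dy,\qquad \op A^0=D^*A^0D.
\]
Both $N$ and $A^0$ are built from products of bounded Lipschitz maps, so
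\begin{equation}\label{Lip}
\norm N_{C^{0,1}(\R^d;H^1(\T))}+\norm{A^0}_{C^{0,1}}\lesssim1.
\end{equation}

If $u\in H^1(\R^d)^n$ and $E=(I+D_2N)Du$, then by these definitions
\begin{equation}\label{flux}
D_2^*AE=0,\qquad\int_\T AE\,dy=A^0Du.
\end{equation}
Consequently, for all $w\in H^1(\R^d)^n$ and $V\in L_2(\R^d;H^1(\T))^n$,
\begin{equation}\label{form0}
(AE,Dw+D_2V)=(A^0Du,Dw).
\end{equation}

\begin{lem}\label{lem:H2}
The operator $\op A^0_\mu=\op A^0-\mu$ is an isomorphism of $H^1(\R^d)^n$ onto
$H^{-1}(\R^d)^n$, and $\norm{(\op A^0_\mu)^{-1}f}_{H^2}\lesssim\norm f$ for
$f\in L_2(\R^d)^n$.
\end{lem}

\begin{proof}
With $u$ and $E$ as above, \eqref{form0} gives $(A^0Du,Du)=(AE,E)$, and
$\norm E\ge\norm{Du}$ because $E$ has mean $Du$ in~$y$. By \eqref{two},
Lemma~\ref{lem:inv} applies to $B=A^0$ with $t=\norm E^2$. Now let
$u=(\op A^0_\mu)^{-1}f$ and $\delta_hu=(u(\cdot+h)-u)/\abs h$. Then
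\[
\op A^0_\mu\delta_hu=\delta_hf-D^*\bigl((\delta_hA^0)\,Du(\cdot+h)\bigr).
\]
By \eqref{Lip}, the right side has $H^{-1}$-norm $\lesssim\norm f$. Hence
$\norm{\delta_hu}_{H^1}\lesssim\norm f$ uniformly in~$h$.
\end{proof}

\section{Correctors}\label{sec:cor}

\subsection{Smoothing}

On functions independent of~$y$, the operator $\op J^*$ reduces to the Steklov
smoothing $\op S^\ep u(x)=\int_Qu(x+\ep z)\,dz$. This is the Fourier multiplier
with symbol $s(\ep\xi)$, where $s(\xi)=\int_Q\cos(\xi\cdot z)\,dz$. Since
$\abs{1-s(\xi)}\lesssim\min\{\abs\xi,\abs\xi^2\}$, we have
\begin{equation}\label{Stek}
\norm{\op S^\ep u-u}\lesssim\ep^2\norm u_{H^2},\qquad
\norm{D(\op S^\ep u-u)}\lesssim\ep\norm u_{H^2}.
\end{equation}

\subsection{Correctors}

Given $f\in L_2(\R^d)^n$, put
\[
u_0=(\op A^0_\mu)^{-1}f,\qquad U=NDu_0,\qquad E=Du_0+D_2U.
\]
Lemma~\ref{lem:H2}, together with \eqref{prod} and~\eqref{Lip}, shows that
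\begin{equation}\label{apri}
\norm{u_0}_{H^2}+\Norm U+\Norm E+\Norm{AE}\lesssim\norm f.
\end{equation}
The first corrector is $\op K^\ep_\mu f=\op J^*U$, that is,
\[
\op K^\ep_\mu f(x)=\int_QN(x+\ep z,x/\ep)\,Du_0(x+\ep z)\,dz.
\]
It maps $L_2(\R^d)^n$ into $H^1(\R^d)^n$ by Lemma~\ref{lem:J}(a), and
$\norm{\op K^\ep_\mu f}\le\norm U\lesssim\norm f$.

The pair $(A^*,\bar\mu)$ satisfies the same hypotheses as $(A,\mu)$. Objects
built from it carry the superscript~$+$, and the right-hand side in the adjoint
problem is called~$g$. In this way $g\in L_2(\R^d)^n$ gives rise to $u_0^+$,
$U^+$ and~$E^+$. Define operators $\op L_\mu$ and $\op M^\ep_\mu$ on
$L_2(\R^d)^n$ by the forms
\begin{equation}\label{LM}
(\op L_\mu f,g)=(AE,D_1U^+),\qquad
(\op M^\ep_\mu f,g)=\ep^{-1}\bigl((\hat A-A)E,E^+\bigr).
\end{equation}
Their norms are $\lesssim1$ by \eqref{Ahat} and~\eqref{apri}. For the adjoint
problem, the first formula becomes
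\begin{equation}\label{Lplus}
(f,\op L^+_\mu g)=(AD_1U,E^+).
\end{equation}
The second corrector is
\begin{equation}\label{C}
\op C^\ep_\mu=\op K^\ep_\mu+\bigl((\op K^\ep_\mu)^+\bigr)^*
-\op L_\mu-(\op L^+_\mu)^*-\op M^\ep_\mu.
\end{equation}

\begin{rem}
These are exactly the operators of \cite[Section~5]{Se17}. Only
$\op M^\ep_\mu$ is written differently there. In the coordinates~\eqref{coord},
the factor $\hat A-A$ equals $A(p,p/\ep)-A(p+\ep z,p/\ep)$, while $E$ and $E^+$
are evaluated at $(p+\ep z,p/\ep)$. This turns \eqref{LM} into the commutator
formula of that paper.
\end{rem}

\section{Main results}\label{sec:main}

Let $A\in C^{0,1}(\R^d;L_\infty(\T))$ satisfy \eqref{coer}, and let
$\mu\notin\Sigma$. The two statements below are Theorems~6.1 and~6.2
of~\cite{Se17}.

\begin{thm}\label{thm:1}
For all $\ep\in(0,\ep_0]$ and $f\in L_2(\R^d)^n$,
\begin{align}
\norm{(\op A^\ep_\mu)^{-1}f-(\op A^0_\mu)^{-1}f}&\lesssim\ep\norm f,
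\label{m1}\\
\norm{D(\op A^\ep_\mu)^{-1}f-D(\op A^0_\mu)^{-1}f-\ep D\op K^\ep_\mu f}
&\lesssim\ep\norm f.
\label{m2}
\end{align}
The constants are determined by $d$, $n$, $\mu$, $c_A$, $C_A$ and the two parts
$\norm A_C$ and $[A]$ of the norm $\norm A_{C^{0,1}}$. Neither order can be
improved in general.
\end{thm}

\begin{thm}\label{thm:2}
For all $\ep\in(0,\ep_0]$ and $f\in L_2(\R^d)^n$,
\begin{equation}\label{m3}
\norm{(\op A^\ep_\mu)^{-1}f-(\op A^0_\mu)^{-1}f-\ep\op C^\ep_\mu f}
\lesssim\ep^2\norm f,
\end{equation}
with a constant determined by the same parameters. The order cannot be improved
in general.
\end{thm}

\begin{rem}
The formula $A^\ep(x)=A(x,x/\ep)$ enters the proofs of the estimates only
through~\eqref{Ahat}. They therefore hold for any measurable coefficients
$A^\ep$ that satisfy \eqref{coer} and $\abs{A^\ep(x)-A(x,x/\ep)}\le C_0\ep$. One
keeps \eqref{LM} with $\hat A=\op JA^\ep$, replaces $\norm A_C$ by a common
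bound for $A$ and all the~$A^\ep$, and lets the constants depend on~$C_0$.
\end{rem}

\section{Proof of the main results}\label{sec:proof}

Let $a(u,w)=(A^\ep Du,Dw)-\mu(u,w)$. Fix $f,g\in L_2(\R^d)^n$ with
$\norm f=\norm g=1$, and put $u_\ep=(\op A^\ep_\mu)^{-1}f$. The two-scale
expansion and its gradient are
\[
W=u_0+\ep U,\qquad G=D_\ep W=E+\ep D_1U.
\]
Our approximate solution is $v=\op J^*W$. By Lemma~\ref{lem:J}(a), it belongs
to $H^1(\R^d)^n$, and
\begin{equation}\label{v}
v=\op S^\ep u_0+\ep\op K^\ep_\mu f,\qquad Dv=\op J^*G.
\end{equation}
The functions $u_\ep^+$, $W^+$, $G^+$ and $v^+$ are defined in the same way for
the adjoint problem. The bound \eqref{apri} is used throughout.

\begin{proof}[Proof of \eqref{m1} and \eqref{m2}]
Let $\norm w_{H^1}=1$. Because $D_2^*AE=0$, Lemma~\ref{lem:J}(a) gives
$D^*\op J^*AE=\op J^*D_1^*AE$, that is, $(AE,\op JDw)=(D_1^*AE,\op Jw)$. Hence
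\begin{align*}
a(v,w)&=(\hat AG,\op JDw)-\mu(W,\op Jw)&&\text{by \eqref{v}}\\
&=(AE,\op JDw)-\mu(u_0,\op Jw)+O(\ep)&&\text{by \eqref{Ahat}}\\
&=(D_1^*AE-\mu u_0,\op Jw)+O(\ep)\\
&=(D_1^*AE-\mu u_0,w)+O(\ep)&&\text{by Lemma~\ref{lem:J}(c)}\\
&=(f,w)+O(\ep)&&\text{by \eqref{flux}.}
\end{align*}
This means that $\norm{\op A^\ep_\mu v-f}_{H^{-1}}\lesssim\ep$, and \eqref{res}
yields
\begin{equation}\label{H1}
\norm{u_\ep-v}_{H^1}\lesssim\ep.
\end{equation}
Both estimates now follow from \eqref{v}, \eqref{Stek} and the bound
$\norm{\op K^\ep_\mu f}\lesssim1$.
\end{proof}

\begin{proof}[Proof of \eqref{m3}]
For every $w\in H^1(\R^d)^n$ we have $a(u_\ep,w)=(f,w)$ and
$a(w,u_\ep^+)=(w,g)$. Therefore
\begin{equation}\label{dual}
(u_\ep,g)=(v,g)+(f,v^+)-a(v,v^+)+a(u_\ep-v,u_\ep^+-v^+).
\end{equation}
The last term is $O(\ep^2)$ by \eqref{H1} and its adjoint version. By \eqref{v}
and~\eqref{Stek},
\begin{equation}\label{lin}
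(v,g)+(f,v^+)=(u_0+\ep\op K^\ep_\mu f,g)
+\bigl(f,u_0^++\ep(\op K^\ep_\mu)^+g\bigr)+O(\ep^2).
\end{equation}

It remains to find $a(v,v^+)$. By Lemma~\ref{lem:J}(b), the functions
$\op P^\perp W$ and $\op P^\perp G=\op P^\perp E+\ep\op P^\perp D_1U$ are
$O(\ep)$, and so are $\op P^\perp W^+$ and $\op P^\perp G^+$. Thus
Lemma~\ref{lem:J}(d), with $B=A^\ep$ and with $B=I$, gives
\[
a(v,v^+)=(\hat AG,G^+)-\mu(W,W^+)+O(\ep^2).
\]
Here $(W,W^+)=(u_0,u_0^+)+O(\ep^2)$, since $U$ and $U^+$ have zero mean in~$y$.
In the first term we multiply out, using~\eqref{Ahat}:
\begin{equation}\label{expand}
\begin{aligned}
(\hat AG,G^+)&=\bigl((A+(\hat A-A))(E+\ep D_1U),\,E^++\ep D_1U^+\bigr)\\
&=(AE,E^+)+\ep(AE,D_1U^+)+\ep(AD_1U,E^+)\\
&\quad+\bigl((\hat A-A)E,E^+\bigr)+O(\ep^2).
\end{aligned}
\end{equation}
By \eqref{form0}, $(AE,E^+)-\mu(u_0,u_0^+)=(f,u_0^+)$. The other three terms are
the forms in \eqref{LM} and~\eqref{Lplus}, multiplied by~$\ep$. So
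\[
a(v,v^+)=(f,u_0^+)
+\ep\bigl((\op L_\mu+(\op L_\mu^+)^*+\op M^\ep_\mu)f,g\bigr)+O(\ep^2).
\]
Substituting this and \eqref{lin} into \eqref{dual}, we get
$(u_\ep,g)=(u_0+\ep\op C^\ep_\mu f,g)+O(\ep^2)$, which is~\eqref{m3}.
\end{proof}

\begin{proof}[Proof of sharpness]
One operator serves for all three estimates. We take $n=1$; for larger $n$, let
it act on each component. Let $\mu=-1$ and
\[
A=\operatorname{diag}(\alpha(y_1),1,\dots,1),\qquad
\alpha(t)=\bigl(1+\tfrac12\cos2\pi t\bigr)^{-1},
\]
so that \eqref{coer} holds with $c_A=2/3$ and $C_A=0$. Write
$\partial=\partial/\partial x_1$. The cell problem gives
$U=(4\pi)^{-1}\sin(2\pi y_1)\,\partial u_0$ and $AE=Du_0$. Hence $A^0=I$ and
$\op L_\mu=0$, while $\op M^\ep_\mu=0$ because $A$ does not depend on~$x$. The
problem is self-adjoint, and therefore
\[
\op K^\ep_\mu=(4\pi)^{-1}\sin(2\pi x_1/\ep)\,\op S^\ep\partial(1-\Delta)^{-1},
\qquad\op C^\ep_\mu=\op K^\ep_\mu+(\op K^\ep_\mu)^*.
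\]
Put $e_k(x)=e^{2\pi ikx_1/\ep}$ for $k\in\Z$. Let $\op H$ consist of the
functions in $L_2(\R^d)$ whose Fourier transform vanishes outside the unit
ball. Since $\ep\le1$, the spaces $e_k\op H$ are mutually orthogonal. Fix
$\varphi\in\op H$ with $\norm\varphi=1$.

As $\ep\to0$, the norm $\norm{\op K^\ep_\mu\varphi}$ tends to
$(4\pi\sqrt2)^{-1}\norm{\partial(1-\Delta)^{-1}\varphi}>0$. On the other hand,
$(\op K^\ep_\mu)^*\varphi=O(\ep)$, because $\partial(1-\Delta)^{-1}$ has norm
$O(\ep)$ on $e_{\pm1}\op H$. By~\eqref{m3}, the left side of \eqref{m1} with
$f=\varphi$ is then $\gtrsim\ep$ for small~$\ep$.

Next take $f=\partial h$ with $h=e_1\varphi$, so that
$\norm f\lesssim\ep^{-1}$. We have
\[
(u_\ep,f)=-(\partial u_\ep,h-\varphi/8)+(u_\ep,\partial\varphi/8),\qquad
(u_\ep,f)=a(u_\ep,u_\ep)\ge0.
\]
Cauchy's inequality and the orthogonality of the functions $e_k\varphi$ now give
\[
(u_\ep,f)\le\int_{\R^d}\frac{\abs{h-\varphi/8}^2}{\alpha(x_1/\ep)}\,dx
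+\frac{\norm{\partial\varphi}^2}{64}
\le\Bigl(1+\frac1{64}-\frac1{16}\Bigr)+\frac1{64}=\frac{31}{32}.
\]
By Plancherel's theorem, $(u_0,f)=(-\partial^2(1-\Delta)^{-1}h,h)\to1$. Finally,
$f\in e_1\op H$ and $\op K^\ep_\mu f\in e_0\op H+e_2\op H$, so
$(\op K^\ep_\mu f,f)=(\op C^\ep_\mu f,f)=0$. Thus, for small~$\ep$, both
$r_1=u_\ep-u_0-\ep\op K^\ep_\mu f$ and $r_2=u_\ep-u_0-\ep\op C^\ep_\mu f$
satisfy $\abs{(r_j,f)}\ge1/64$. As $\norm h=1$, it follows that
\[
\norm{Dr_1}\ge\abs{(\partial r_1,h)}\ge\frac1{64}\gtrsim\ep\norm f,\qquad
\norm{r_2}\ge\frac1{64\norm f}\gtrsim\ep^2\norm f.
\]
So the orders in \eqref{m2} and \eqref{m3} are attained as well.
\end{proof}

\begin{thebibliography}{ZhKO94}

\bibitem[BLP78]{BLP}
\textsc{A.~Bensoussan, J.-L.~Lions and G.~Papanicolaou},
\textit{Asymptotic Analysis for Periodic Structures},
North-Holland, Amsterdam, 1978.

\bibitem[BSu01]{BSu01}
\textsc{M.~Sh.~Birman and T.~A.~Suslina},
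\textit{Threshold effects near the lower edge of the spectrum for periodic
differential operators of mathematical physics},
in Systems, Approximation, Singular Integral Operators, and Related Topics,
Birkh\"auser, Basel, 2001, pp.~71--107.

\bibitem[BSu05]{BSu05}
\bysame,
\textit{Homogenization with corrector term for periodic elliptic differential
operators},
Algebra i Analiz, 17 (2005), no.~6, pp.~1--104;
St.~Petersburg Math.~J., 17 (2006), pp.~897--973.

\bibitem[B08]{Bor}
\textsc{D.~I.~Borisov},
\textit{Asymptotics for the solutions of elliptic systems with rapidly
oscillating coefficients},
Algebra i Analiz, 20 (2008), no.~2, pp.~19--42;
St.~Petersburg Math.~J., 20 (2009), pp.~175--191.

\bibitem[CDG02]{CDG}
\textsc{D.~Cioranescu, A.~Damlamian and G.~Griso},
\textit{Periodic unfolding and homogenization},
C.~R.~Math. Acad. Sci. Paris, 335 (2002), pp.~99--104.

\bibitem[CKS23]{CKS}
\textsc{S.~Cooper, I.~Kamotski and V.~P.~Smyshlyaev},
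\textit{Quantitative multiscale operator-type approximations for asymptotically
degenerating spectral problems},
arXiv:2307.13151.

\bibitem[Gri04]{Gri}
\textsc{G.~Griso},
\textit{Error estimate and unfolding for periodic homogenization},
Asymptot. Anal., 40 (2004), pp.~269--286.

\bibitem[P20]{Pas}
\textsc{S.~E.~Pastukhova},
\textit{On resolvent approximations of elliptic differential operators with
locally periodic coefficients},
arXiv:2001.02281.

\bibitem[PT07]{PT}
\textsc{S.~E.~Pastukhova and R.~N.~Tikhomirov},
\textit{Operator estimates in reiterated and locally periodic homogenization},
Dokl. Math., 76 (2007), pp.~548--553.

\bibitem[PG00]{PG}
\textsc{N.~A.~Pierce and M.~B.~Giles},
\textit{Adjoint recovery of superconvergent functionals from PDE
approximations},
SIAM Rev., 42 (2000), pp.~247--264.

\bibitem[Se17]{Se17}
\textsc{N.~N.~Senik},
\textit{Homogenization for non-self-adjoint locally periodic elliptic
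operators},
arXiv:1703.02023.

\bibitem[Se20]{Se20}
\bysame,
\textit{Homogenization for locally periodic elliptic problems on a domain},
arXiv:2006.05856.

\bibitem[Se22]{Se22}
\bysame,
\textit{Homogenization for locally periodic elliptic operators},
J.~Math. Anal. Appl., 505 (2022), 125581.

\bibitem[Se26]{Se26}
\bysame,
\textit{Homogenization for piecewise locally periodic problems on a domain},
arXiv:2611.38763.

\bibitem[Zh05]{Zh}
\textsc{V.~V.~Zhikov},
\textit{On operator estimates in homogenization theory},
Dokl. Math., 72 (2005), pp.~535--538.

\bibitem[ZhKO94]{ZhKO}
\textsc{V.~V.~Zhikov, S.~M.~Kozlov and O.~A.~Oleinik},
\textit{Homogenization of Differential Operators and Integral Functionals},
Springer, Berlin, 1994.

\bibitem[ZhP05]{ZhP}
\textsc{V.~V.~Zhikov and S.~E.~Pastukhova},
\textit{On operator estimates for some problems in homogenization theory},
Russ.~J. Math. Phys., 12 (2005), pp.~515--524.

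\end{thebibliography}

\end{document}
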